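\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\st}{\mathsf{t}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The symplectic nullcone without straightening]{Standard monomials and toric degeneration of the symplectic nullcone without straightening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kim's theorem that the coordinate ring of the nullcone in the multi-vector representation of the symplectic group has a basis of standard monomials and degenerates to a Hibi algebra. An identity in an exterior algebra and the Robinson--Schensted--Knuth correspondence bound the Hilbert function from above. One explicit matrix with isotropic rows gives the matching lower bound and the degeneration. No straightening law is used, and the decomposition of the ring into irreducible representations is obtained as a consequence.
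\end{abstract}

\subjclass[2020]{20G05, 05E10, 13P10}
\keywords{Symplectic group, nullcone, standard monomials, Hibi algebra, toric degeneration}
\maketitle

\section{Introduction}

Let $M_{k,2n}$ be the space of complex $k\times 2n$ matrices. The matrices whose rows are pairwise orthogonal for a symplectic form make up the nullcone $\cN_{k,2n}$ of the group $Sp_{2n}$. Kim \cite[\S4.2]{Kim} proved that its coordinate ring has a basis of products of minors, indexed by pairs consisting of a semistandard tableau and a symplectic tableau of King \cite{King}. Moreover, the basis elements of a given shape project to a basis of the corresponding irreducible representation of $GL_k\times Sp_{2n}$, and the ring is a flat deformation of a Hibi algebra. That proof combines a refined straightening law for the Grassmannian with a second, symplectic, straightening procedure. For linear independence it relies on the known decomposition of the ring \cite[Theorem 3.8.6.2]{How} and on the fact that King's tableaux count the dimensions of the representations of $Sp_{2n}$.

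In this paper we prove all three statements without these inputs. A two-line identity shows that the $p\times p$ minors in the first $2p-2$ columns can be traded for minors that use a later column. Hence the ring is spanned by the ordinary monomials that avoid certain antidiagonals, and the Robinson--Schensted--Knuth (RSK) correspondence shows that there are as many of these as there are standard monomials. In the other direction, we reflect a triangular matrix into a symmetric one and obtain a generic point of the nullcone, at which the standard monomials have distinct leading terms. This proves that they form a basis. Their leading terms span the Hibi algebra, so it also gives the degeneration. The only theorem quoted for the basis and the degeneration is the RSK correspondence, stated as Theorem \ref{RSK}. The statement about representations needs textbook highest weight theory in addition.

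\medskip

Several of these ideas have earlier sources. Sturmfels \cite{Stu} and Herzog and Trung \cite{HT} used RSK to count monomials modulo determinantal ideals. Bruns, R\"omer and Wiebe \cite{BRW} computed the leading terms of standard monomials on a product of two generic matrices, and remarked that RSK then yields the straightening law; Miyazaki \cite{Mi} used a staircase matrix as one factor. The linear relations among minors in Lemma \ref{exchange} are of the kind found by De Concini \cite{DC}; see also \cite{Be,Do}. Leading terms were related to symplectic Gelfand--Tsetlin patterns by Okounkov \cite{Ok} and Kaveh \cite{Ka}, and Makedonskyi and Makhlin \cite{MM} degenerate the symplectic flag variety by way of a Schubert variety of type A.

The closest argument that we know is that of Makedonskyi \cite[\S1.3]{Ma}, for the multi-homogeneous coordinate ring of the symplectic flag variety. It uses the same free variables $z_{sj}$ and the same diagonal monomials in them as we do. There, spanning is proved with the Pl\"ucker relations and with symplectic relations that are solved using representations of a symmetric group, and the dependent variables are defined implicitly by a triangular system. Here no product of minors is ever straightened, and the dependent entries are given by a closed formula from which the leading terms can be read off.

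\medskip

Section \ref{tableaux} collects the combinatorics. Section \ref{SMT} proves Kim's results, as Theorems \ref{basis}, \ref{degeneration} and \ref{representations}. Section \ref{cone} identifies the Hibi algebra with the semigroup ring of a lattice cone.

\section{Tableaux and Monomials}\label{tableaux}

In this section we attach a monomial to each standard tableau, and count the standard tableaux. We write $X=(x_{ij})$ for the matrix of coordinates on $M_{k,2n}$, and put $q=\min(k,n)$.

\subsection{Tableaux}
Let $I=[i_1<\dots<i_p]$ and $J=[j_1<\dots<j_p]$ be nonempty sets of row and column indices. The corresponding minor of $X$ is denoted by $\delta_{[I:J]}$. We set $i_s=j_s=\infty$ for $s>p$, and write $[I:J]\preceq[I':J']$ if $i_s\le i'_s$ and $j_s\le j'_s$ for all $s$. The set
\[
D(\cN)=\{[I:J] : 1\le |I|=|J|\le q,\ \ j_s\ge 2s-1\text{ for all }s\}
\]
is closed under entrywise minimum $\wedge$ and maximum $\vee$, so it is a distributive lattice.

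\begin{definition}
An \emph{$\cN$-standard tableau} is a finite, possibly empty, multiple chain $\st=(A_1\preceq A_2\preceq\cdots)$ in $D(\cN)$. The product $\Delta(\st)=\prod_r\delta_{A_r}$ is an \emph{$\cN$-standard monomial}.
\end{definition}

If $A_r=[I_r:J_r]$, then the $I_r$ and the $J_r$ are the columns of two semistandard tableaux $T^-$ and $T^+$ of a common shape, called the \emph{shape} of $\st$. Thus $\st$ is the same thing as a pair of semistandard tableaux of equal shape, with entries at most $k$ and $2n$ respectively, that satisfies King's condition:
\begin{equation}\label{king}
\text{for every $s$, the entries in row $s$ of $T^+$ are at least $2s-1$.}
\end{equation}
The degree of $\Delta(\st)$ is the number of boxes in the shape. We let $\nu_d$ be the number of $\cN$-standard tableaux with $d$ boxes.

\subsection{The Hibi algebra}
Take variables $y_{is}$ and $z_{sj}$, where $1\le i\le k$, $1\le s\le n$ and $2s-1\le j\le 2n$. For $A=[I:J]\in D(\cN)$ and $\st=(A_1\preceq A_2\preceq\cdots)$, put
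\[
m_A=\prod_{s=1}^{|I|}y_{i_ss}\,z_{sj_s},\qquad m_\st=\prod_r m_{A_r}.
\]
The \emph{Hibi algebra} \cite{Hi} of $D(\cN)$ is
\[
\cH_{D(\cN)}=\C[\xi_A:A\in D(\cN)]/(\xi_A\xi_B-\xi_{A\wedge B}\,\xi_{A\vee B}).
\]

\begin{lemma}\label{hibi}
The monomials $m_\st$ are pairwise distinct, and $\xi_A\mapsto m_A$ is an isomorphism from $\cH_{D(\cN)}$ onto their linear span.
\end{lemma}

\begin{proof}
The exponent of $y_{is}$ in $m_\st$ is the number of entries $i$ in row $s$ of $T^-$, and the exponent of $z_{sj}$ is the number of entries $j$ in row $s$ of $T^+$. Hence $m_\st$ determines $\st$. The homomorphism exists because $m_Am_B=m_{A\wedge B}m_{A\vee B}$.

It remains to see that the products over multiple chains span $\cH_{D(\cN)}$. In any product of generators, apply the defining relation to the first factor and each of the others in turn. The first factor becomes the meet of all the factors, and the others lie above it. Now repeat with the remaining factors.
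\end{proof}

\subsection{Counting}
We order the coordinates column by column:
\begin{equation}\label{order}
x_{11}>x_{21}>\dots>x_{k1}>x_{12}>\dots>x_{k,2n}.
\end{equation}

\begin{theorem}[{\cite{Sch,Kn}; see \cite[\S3.1, \S4.1]{Fu}}]\label{RSK}
Write a monomial as $x_{i_1j_1}\cdots x_{i_dj_d}$, with its factors in weakly decreasing order. Row-insert $i_1,\dots,i_d$ to form a tableau $T^-$, and form $T^+$ by writing $j_r$ in the box created at step $r$.

i) This is a bijection from the monomials of degree $d$ to the pairs of semistandard tableaux of equal shape with $d$ boxes and with entries at most $k$ and $2n$ respectively.

ii) The number of rows after $r$ steps is the greatest length of a strictly decreasing subsequence of $i_1,\dots,i_r$.
\end{theorem}

An \emph{antidiagonal} of size $p$ is a monomial $x_{i_pj_1}x_{i_{p-1}j_2}\cdots x_{i_1j_p}$ with $i_1<\dots<i_p$ and $j_1<\dots<j_p$. We call it \emph{forbidden} if $2\le p\le n+1$ and $j_p\le 2p-2$. A monomial is \emph{allowed} if no forbidden antidiagonal divides it.

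\begin{lemma}\label{count}
There are exactly $\nu_d$ allowed monomials of degree $d$.
\end{lemma}

\begin{proof}
In Theorem \ref{RSK}, factors from the same column have weakly increasing row indices. So the strictly decreasing subsequences correspond to the antidiagonals that divide the monomial. The entries $\le 2p-2$ of $T^+$ fill the shape reached when the factors from the first $2p-2$ columns have been inserted. By ii), the monomial is therefore divisible by a forbidden antidiagonal of size $p$ exactly when row $p$ of $T^+$ has an entry $\le 2p-2$. The absence of such entries for $2\le p\le n+1$ is condition \eqref{king}, the case $p=n+1$ saying that $T^+$ has at most $n$ rows. Now apply i).
\end{proof}

\section{Standard Monomial Theory for $\cN_{k,2n}$}\label{SMT}

In this section we bound the Hilbert function of the nullcone from both sides. The basis, the degeneration and the decomposition into representations then follow in turn.

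\subsection{The nullcone and its relations}
Give $\C^{2n}$ the symplectic form with hyperbolic pairs $(e_{2u-1},e_{2u})$. The pairings of the rows of $X$ are the invariants
\[
r_{ii'}=\sum_{u=1}^n\left(x_{i,2u-1}x_{i',2u}-x_{i',2u-1}x_{i,2u}\right).
\]
They generate an ideal $\cI$, and we set $\cR=\C[M_{k,2n}]/\cI$. The zero set of $\cI$ is the nullcone $\cN_{k,2n}$, that is, the zero set of all $Sp_{2n}$-invariants without constant term. Indeed, pairwise orthogonal rows lie in a Lagrangian subspace, which a one-parameter subgroup contracts to the origin. We do not assume that $\cI$ is radical.

\begin{lemma}\label{exchange}
Let $2\le p\le n+1$, and let $J\subset\{1,\dots,2p-2\}$ have $p$ elements. In $\cR$, each minor $\delta_{[I:J]}$ is a linear combination of minors $\delta_{[I:J']}$ with $\max J'>2p-2$.
\end{lemma}

\begin{proof}
In the exterior algebra over $\cR$ with generators $\varepsilon_1,\dots,\varepsilon_k$, put $c_j=\sum_ix_{ij}\varepsilon_i$. Then $\delta_{[I:J]}$ is the coefficient of $\varepsilon_{i_1}\cdots\varepsilon_{i_p}$ in $c_J=c_{j_1}\cdots c_{j_p}$. The elements $w_u=c_{2u-1}c_{2u}$ are central and have square zero, and
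\[
w_1+\dots+w_n=\sum_{i<i'}r_{ii'}\,\varepsilon_i\varepsilon_{i'}=0.
\]
Let $K$ be the set of $u$ with $\{2u-1,2u\}\subset J$, and let $a=|K|$. Raising $\sum_{u\in K}w_u=-\sum_{u\notin K}w_u$ to the power $a$ and dividing by $a!$ gives
\begin{equation}\label{power}
\prod_{u\in K}w_u=(-1)^a\sum_{\substack{K'\cap K=\emptyset\\ |K'|=a}}\ \prod_{u\in K'}w_u .
\end{equation}
Multiply this by the $p-2a$ remaining factors of $c_J$, so that the left side becomes $c_J$. A term on the right survives only if the pairs $\{2u-1,2u\}$ with $u\in K'$ are disjoint from $J$. Among the first $p-1$ pairs, only $(p-1)-a-(p-2a)=a-1$ are disjoint from $J$. So every surviving $K'$ contains some $u\ge p$, and its term is $\pm c_{J'}$ with $\max J'>2p-2$.
\end{proof}

\begin{proposition}\label{upper}
The allowed monomials span $\cR$. Hence the component of $\cR$ of degree $d$ has dimension at most $\nu_d$.
\end{proposition}

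\begin{proof}
Use the reverse lexicographic order given by \eqref{order}: of two monomials of equal degree, the smaller one has the larger exponent in the last variable where they differ. The largest term of a minor is its antidiagonal. A monomial of degree $p$ in the first $2p-2$ columns is larger than any monomial of degree $p$ that involves a later column. By Lemma \ref{exchange}, every forbidden antidiagonal is thus equal in $\cR$ to a combination of smaller monomials, and so is every monomial divisible by one. The first claim follows by induction in each degree, and the second from Lemma \ref{count}.
\end{proof}

\subsection{A generic point}
Let $Y=(y_{is})$ be of size $k\times n$ and $Z=(z_{sj})$ of size $n\times 2n$, where $z_{sj}=0$ for $j<2s-1$. We work in the ring $\mathcal L$ of Laurent polynomials in the variables $y_{is}$ and $z_{sj}$. The \emph{column degree} on $\mathcal L$ gives degree $j$ to $z_{sj}$ and degree $0$ to $y_{is}$. A small correction makes the rows of $Z$ orthogonal.

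\begin{lemma}\label{point}
There is an $n\times 2n$ matrix $\widetilde Z=(\tilde z_{sj})$ over $\mathcal L$ with pairwise orthogonal rows, such that every monomial of $\tilde z_{sj}-z_{sj}$ has column degree greater than $j$.
\end{lemma}

\begin{proof}
Let $P$ and $Q$ be the square matrices formed by the odd and by the even columns of $Z$. Both are upper triangular, and $\det P$ is a monomial. So $U=P^{-1}Q$ is an upper triangular matrix over $\mathcal L$. Let $S$ be the symmetric matrix that agrees with $U$ on and above the diagonal, and let $\widetilde Z$ have odd columns $P$ and even columns $PS$. The pairings of its rows are the entries of $P(PS)^\top-(PS)P^\top=0$.

The odd columns of $Z$ are unchanged. Since $PS-Q=P(S-U)$, in the even columns we have
\[
\tilde z_{s,2h}-z_{s,2h}=\sum_{u>h}z_{s,2u-1}\,U_{hu}.
\]
By Cramer's rule, $U_{hu}$ is homogeneous of column degree $2u-(2h-1)$. The term with index $u$ therefore has column degree $4u-2h>2h$.
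\end{proof}

\begin{example}
For $n=2$ we have $\theta=U_{12}=(z_{14}z_{23}-z_{13}z_{24})/(z_{11}z_{23})$, of column degree $3$, and
\[
\widetilde Z=\begin{pmatrix}z_{11}&z_{12}+z_{13}\theta&z_{13}&z_{14}\\0&z_{23}\theta&z_{23}&z_{24}\end{pmatrix}.
\]
\end{example}

The rows of $Y\widetilde Z$ are also pairwise orthogonal, so $X\mapsto Y\widetilde Z$ defines a homomorphism $\phi:\cR\to\mathcal L$. For a positive integer $N$, we give weights to Laurent monomials by
\[
\wt(y_{is})=s(k+1-i),\qquad \wt(z_{sj})=s(2n+1-j)+Nj .
\]
The weight of a monomial is $N$ times its column degree, plus a number independent of $N$. The matrix $\widetilde Z$ involves finitely many monomials. By Lemma \ref{point}, we can therefore fix $N$ so large that, for all $s\le n$ and $j\le 2n$,
\begin{equation}\label{small}
\tilde z_{sj}=z_{sj}+\bigl(\text{terms of weight}>s(2n+1-j)+Nj\bigr).
\end{equation}

\begin{proposition}\label{leading}
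For every $\cN$-standard tableau $\st$,
\[
\phi(\Delta(\st))=m_\st+\bigl(\text{terms of weight}>\wt(m_\st)\bigr).
\]
\end{proposition}

\begin{proof}
It suffices to treat one minor $\delta_A$, where $A=[I:J]\in D(\cN)$ and $|I|=p$. The Cauchy--Binet formula gives
\[
\phi(\delta_A)=\sum_{s_1<\dots<s_p}\ \sum_{\alpha,\beta\in\mathfrak S_p}\sgn(\alpha\beta)\prod_{r=1}^py_{i_{\alpha(r)}s_r}\,\tilde z_{s_rj_{\beta(r)}} .
\]
By \eqref{small}, every monomial of a summand has weight at least
\[
N\sum_rj_r+\sum_rs_r\bigl((k+1-i_{\alpha(r)})+(2n+1-j_{\beta(r)})\bigr).
\]
For fixed $s_1<\dots<s_p$, the rearrangement inequality shows that this bound is least exactly when $\alpha=\beta=\mathrm{id}$. The coefficients of the $s_r$ are positive, so the unique minimum over all summands has $s_r=r$ as well. The minimum is $\wt(m_A)$, and its summand is $\prod_ry_{i_rr}\tilde z_{rj_r}$. Since $j_r\ge 2r-1$, each $z_{rj_r}$ is a variable, and by \eqref{small} this summand is $m_A$ plus terms of greater weight.
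\end{proof}

\subsection{Standard monomials and degeneration}
Consider a linear combination $f=\sum_\st\lambda_\st\Delta(\st)$ whose coefficients are not all zero. Let $e$ be the least value of $\wt(m_\st)$ with $\lambda_\st\ne0$. By Proposition \ref{leading},
\begin{equation}\label{initial}
\phi(f)=\sum_{\wt(m_\st)=e}\lambda_\st m_\st+(\text{terms of weight}>e).
\end{equation}
The first sum is nonzero, because the $m_\st$ are distinct.

\begin{theorem}\label{basis}
The ideal $\cI$ is prime, so $\cR$ is the coordinate ring of $\cN_{k,2n}$. The $\cN$-standard monomials form a $\C$-basis of $\cR$.
\end{theorem}

\begin{proof}
By \eqref{initial}, the elements $\phi(\Delta(\st))$ are linearly independent. There are $\nu_d$ of the $\Delta(\st)$ in degree $d$, so by Proposition \ref{upper} they form a basis of $\cR$. It follows that $\phi$ embeds $\cR$ in the domain $\mathcal L$.
\end{proof}

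\begin{theorem}\label{degeneration}
There is a $\C[t]$-algebra, free and hence flat over $\C[t]$, whose fiber at every $t\ne0$ is isomorphic to $\cR$ and whose fiber at $t=0$ is isomorphic to $\cH_{D(\cN)}$.
\end{theorem}

\begin{proof}
For $e\in\Z$, let $F^e$ consist of the $f\in\cR$ such that all monomials of $\phi(f)$ have weight at least $e$. Clearly $F^eF^{e'}\subset F^{e+e'}$. By Theorem \ref{basis} and \eqref{initial}, the $\Delta(\st)$ with $\wt(m_\st)\ge e$ form a basis of $F^e$. Hence the Rees algebra
\[
\bigoplus_{e\in\Z}F^e\,t^{-e}\subset\cR[t,t^{-1}]
\]
is free over $\C[t]$, with basis $t^{-\wt(m_\st)}\Delta(\st)$. Evaluating $t$ at a nonzero number sends this basis to a basis of $\cR$, which identifies the fibers at $t\neq0$. Sending $ft^{-e}$ to the part of $\phi(f)$ of weight $e$ is a homomorphism that kills $t$ and sends the basis to the monomials $m_\st$. It identifies the fiber at $t=0$ with their span, which is $\cH_{D(\cN)}$ by Lemma \ref{hibi}.
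\end{proof}

\subsection{Representations}
The group $GL_k\times Sp_{2n}$ acts on $\cR$ by $((g_1,g_2)f)(X)=f(g_1^\top Xg_2)$. For a Young diagram $D$ with at most $q$ rows, let $\rho_k^D$ and $\sigma_{2n}^D$ be the irreducible representations of $GL_k$ and $Sp_{2n}$ with highest weight $D$. We use complete reducibility and the following standard facts (see \cite{FH}). A highest weight vector generates an irreducible representation; $\sigma_{2n}^D$ is self-dual; and $\dim\rho_k^D$ is the number of semistandard tableaux of shape $D$ with entries at most $k$.

\begin{theorem}\label{representations}
We have $\cR=\bigoplus_D\cR_D$ with $\cR_D\cong\rho_k^D\otimes\sigma_{2n}^D$, where $D$ runs over the diagrams with at most $q$ rows. The projection $\cR\to\cR_D$ sends the $\cN$-standard monomials of shape $D$ to a basis of $\cR_D$.
\end{theorem}

\begin{proof}
Let $l_1\ge l_2\ge\cdots$ be the column lengths of $D$, and let $v_1,\dots,v_k$ be the rows of $X$. The products $\prod_r\delta_{[1,\dots,l_r:J_r]}$, with arbitrary $J_r$, are the coordinates of the tensor
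\[
\bigotimes_r\,(v_1\wedge\dots\wedge v_{l_r}).
\]
Since $\cR$ is reduced, their span $W_D\subset\cR$ is dual to the span of the values of this tensor on $\cN_{k,2n}$. A value is nonzero exactly when $v_1,\dots,v_{l_1}$ are independent, and then these orthogonal vectors extend to a symplectic basis. So the nonzero values form the $Sp_{2n}$-orbit of $\bigotimes_r(e_1\wedge e_3\wedge\dots\wedge e_{2l_r-1})$, which is a highest weight vector of weight $D$. Therefore $W_D\cong\sigma_{2n}^D$.

The nonzero elements of $W_D$ are highest weight vectors of weight $D$ for $GL_k$. They generate a submodule $\cR_D\cong\rho_k^D\otimes\sigma_{2n}^D$, and the sum of the $\cR_D$ is direct. For each tableau $T^+$ of shape $D$ satisfying \eqref{king}, the space $W_D$ contains an $\cN$-standard monomial with that $T^+$. Thus $\dim\cR_D$ is at least the number of $\cN$-standard tableaux of shape $D$. Summing over the diagrams with $d$ boxes and comparing with Theorem \ref{basis}, we see that equality holds for every $D$, and that $\cR=\bigoplus_D\cR_D$.

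An $\cN$-standard monomial of shape $D$ lies in a $GL_k$-equivariant image of $\bigotimes_r\bigwedge^{l_r}\C^k$, obtained by fixing its column indices and varying its row indices. All weights of this tensor product are lexicographically at most $D$, so the monomial lies in $\bigoplus_{E\le D}\cR_E$. In each degree, the matrix expressing the standard monomials in bases of the $\cR_E$ is therefore block triangular with square diagonal blocks. It is invertible, and hence so is each diagonal block.
\end{proof}

\begin{remark}
The projection is needed in this statement. For $k=n=2$, the $\cN$-standard monomial $x_{11}x_{23}$ has shape $(2)$, but it has the nonzero component $\frac12\delta_{[12:13]}$ in $\cR_{(1,1)}$.
\end{remark}

\section{Lattice Cone for $\cN_{k,2n}$}\label{cone}

In this section we recover the description of the special fiber by Gelfand--Tsetlin patterns given in \cite[\S5]{Kim}. Let $\Gamma$ be the poset with elements
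\[
a_s^{(i)}\quad(s\le i\le k),\qquad b_s^{(j)}\quad(2s-1\le j\le 2n),\qquad 1\le s\le q,
\]
where $a_s^{(k)}$ is identified with $b_s^{(2n)}$. Its order is generated by those of the inequalities $a_s^{(i+1)}\ge a_s^{(i)}\ge a_{s+1}^{(i+1)}$ and $b_s^{(j+1)}\ge b_s^{(j)}\ge b_{s+1}^{(j+1)}$ whose two sides exist. The order preserving maps $\Gamma\to\Z_{\ge0}$ form a semigroup $\mathcal P(\cN_{k,2n})$, which is the set of integral points of a convex polyhedral cone.

\begin{proposition}
The algebra $\cH_{D(\cN)}$ is isomorphic to the semigroup ring $\C[\mathcal P(\cN_{k,2n})]$. The patterns whose values on the $b_s^{(2n)}$ are the row lengths of $D$ index the basis of $\rho_k^D\otimes\sigma_{2n}^D$ in Theorem \ref{representations}.
\end{proposition}

\begin{proof}
Given $\st$, let $\mathsf p_\st(a_s^{(i)})$ count the entries $\le i$ in row $s$ of $T^-$, and let $\mathsf p_\st(b_s^{(j)})$ count the entries $\le j$ in row $s$ of $T^+$. A filling with weakly increasing rows is semistandard exactly when these counts interlace. Condition \eqref{king} says that the counts for $T^+$ vanish when $j<2s-1$, and the identification in $\Gamma$ says that the two shapes agree. So $\st\mapsto\mathsf p_\st$ is a bijection onto $\mathcal P(\cN_{k,2n})$. The values of $\mathsf p_\st$ are partial sums of the exponents of $m_\st$, so multiplying monomials corresponds to adding patterns. Now apply Lemma \ref{hibi}.
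\end{proof}

\begin{example}
For $k=3$ and $n=2$, let $\st=([12:13]\preceq[13:24]\preceq[2:2])$. Then $m_\st=y_{11}^2y_{21}y_{22}y_{32}\,z_{11}z_{12}^2z_{23}z_{24}$, and $\mathsf p_\st$ consists of the following patterns for $GL_3$ and $Sp_4$, glued along their top rows:
\[
\begin{array}{cccc}3&&2&\\&3&&1\\&&2&\end{array}
\qquad\text{and}\qquad
\begin{array}{cccc}3&&2&\\&3&&1\\&&3&\\&&&1\end{array}
\]
\end{example}

\medskip

We close with a by-product of the proof. Since the upper bound in Proposition \ref{upper} is attained, the allowed monomials are a second basis of $\cR$. The relations of Lemma \ref{exchange} are therefore a Gr\"obner basis of $\cI$ for the reverse lexicographic order, and the initial ideal is generated by the forbidden antidiagonals. The existence of a squarefree initial ideal, for a different order, was proved by Pandey, Tarasova and Walther \cite{PTW} using Frobenius splitting.

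\end{document}
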